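# The Hadronic Light-by-Light Contribution to Muon g−2: an Isospin Analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** I split the hadronic light-by-light contribution to the muon g−2 into the part with four isovector currents and a remainder in which the pion loop cancels exactly. Lattice QCD and dispersion relations agree on the remainder, and combining them there gives

$$a^{\rm HLbL}_\mu=(10.08\pm0.70)\times10^{-10}.$$

The smallest earlier error I know of is $0.79\times10^{-10}$. The two methods disagree by $3\sigma$ on the isovector part. My estimate takes no lattice input for that part and is conditional on this choice. I also derive the model-independent double chiral logarithm at next-to-leading order in $1/N_c$, and show that a cubic logarithm appears at the following order.

## 1 Introduction

The hadronic light-by-light contribution $a^{\rm HLbL}$ is a linear functional of the connected correlator

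$$\langle0|T\,[V^\mu(0)V^\nu(x)V^\rho(y)V^\sigma(z)]|0\rangle ,\tag{1}$$

where $V^\mu$ is the quark electromagnetic current. Three currents are joined to the muon line by photons, and the fourth couples to the external field. Below, $m$ is the muon mass, QCD is isospin symmetric, and contributions to the anomaly are in units of $10^{-11}$ unless a power of ten is shown.

The estimate reviewed in [1] rested on hadronic models. Dispersive and lattice calculations have since replaced it, as Table 1 shows. The error of the present average includes a scale factor of 1.5, because the two methods differ.

**Table 1.** Earlier results.

| Evaluation | $a^{\rm HLbL}$ |
|---|---|
| Models, 2009 [1] | 105(26) |
| Dispersive [2] | 101.9(7.9) |
| Phenomenological average [3] | 103.3(8.8) |
| Lattice average [3], based mainly on [4–6] | 122.5(9.0) |
| Average of both methods [3] | 112.6(9.6) |

Write $V=V_3+V_0+V_s+V_c$, where $V_s$ and $V_c$ are the strange and charm currents and

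$$V_3^\mu=\tfrac12(\bar u\gamma^\mu u-\bar d\gamma^\mu d),\qquad V_0^\mu=\tfrac16(\bar u\gamma^\mu u+\bar d\gamma^\mu d).$$

Expanding (1) gives

$$a^{\rm HLbL}=a_V+a_R+a_c .\tag{2}$$

Here $a_V$ comes from $\langle V_3V_3V_3V_3\rangle$, $a_c$ from the terms containing $V_c$, and $a_R$ from the rest. The current $V_3$ is even under G parity, while $V_0$, $V_s$ and the pion are odd. This has two exact consequences:

- $\langle0|T\,V_3V_3|\pi^0\rangle=0$, so the $\pi^0$ pole lies entirely in $a_R$.
- $\langle\pi|V_{0,s}|\pi\rangle=0$, so every contribution in which all four photons couple through the pion vector form factor lies entirely in $a_V$.

Isospin arguments of this kind were used in [7, 8, 4] to distribute meson contributions over quark diagrams. Ref. [5] used a "no-pion" combination of diagrams, which is proportional to $a_V$, to reduce its statistical noise. For the vacuum polarization, isospin-resolved comparisons and mixed lattice and dispersive evaluations are established practice [9].

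What I add is the projection of the complete dispersive result onto (2), its comparison with the lattice, the resulting estimate, and the logarithms of Section 3.1. All numerical input is from the literature.

## 2 Leading in $1/N_c$ Results

The dispersive input [2] and its projection are collected in Table 2. The $\pi^0$ pole needs no further discussion. The other two entries at this order need estimates, to which I assign separate projection errors.

### 2.1 The η and η′ Poles

The transition form factor of an isoscalar meson $P$ is the sum of a term with two isovector photons and a term with none. For real photons, the second term has $\omega$ and $\phi$ components with relative weights [10]

$$w_{\eta\omega}=0.099(7),\quad w_{\eta\phi}=-0.188(5),\quad w_{\eta'\omega}=0.071(2),\quad w_{\eta'\phi}=0.155(4).$$

The isovector weight is $z_P=1-w_{P\omega}-w_{P\phi}$. The $\phi$ component falls more slowly with virtuality, which I represent by a factor $\lambda$. The pole contribution is bilinear in the form factor, so its fraction in $a_V$ is

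$$\left(\frac{z_P}{z_P+w_{P\omega}+\lambda w_{P\phi}}\right)^2 .\tag{3}$$

If that contribution scales as the $n$-th power of the vector mass, then $\lambda=(M_\phi/M_\rho)^{n/2}$. The range $0\le n\le3$ gives $\lambda=1.25(25)$.

The fractions are then 1.306 for the $\eta$ and 0.555 for the $\eta'$. The first exceeds one because the isoscalar term interferes destructively. Together the two poles put 26.7 into $a_V$. Varying $\lambda$ moves this between 25.5 and 28.2, and I take a projection error of 2.0.

### 2.2 Heavier States and Short Distances

Let $X=33.2(7.2)$ [2] be the sum of the axial-vector, tensor, heavy scalar and short-distance contributions. It dominates the dispersive error.

Both the quark loop and the exchange of a degenerate nonet are proportional to ${\rm tr}\,\hat Q^4$, where $\hat Q$ is the charge matrix. This trace is $2/9$ for the physical charges and $1/8$ for $V_3$. The fraction of $X$ in $a_V$ is therefore

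$$\xi=\frac{1/8}{2/9}=\frac9{16}.\tag{4}$$

Two variations indicate the size of symmetry breaking. Decoupling the strange quark gives $\xi=81/136=0.60$. In the dispersive evaluation the $a_1$ carries 31% of the low-energy axial-vector term [11], instead of the symmetric 25%, and the same shift in all of $X$ gives $\xi=0.52$. I take $\Delta\xi=0.06$, which is a second projection error of 2.0.

**Table 2.** The dispersive result [2] without charm, split according to (2). The $\pi^0$ error is symmetrized. The errors of the sums include both projection errors, which cancel in the total.

| Contribution | Total | in $a_V$ | in $a_R$ |
|---|---|---|---|
| $\pi^0$ | 63.0(2.4) | 0 | 63.0 |
| $\eta$ | 14.7(0.9) | 19.2 | −4.5 |
| $\eta'$ | 13.5(0.7) | 7.5 | 6.0 |
| $X$ | 33.2(7.2) | 18.7 | 14.5 |
| Pion box | −15.9(0.2) | −15.9 | 0 |
| S-wave rescattering | −9.1(1.0) | −8.5 | −0.6 |
| Kaon box | −0.5 | −0.1 | −0.4 |
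| Sum | 98.9 | 20.9(5.2) | 78.0(4.9) |

## 3 Next-to-leading in $1/N_c$ Results

The pion box and the $\pi\pi$ rescattering of [12] are built from the pion vector form factor. They belong to $a_V$ and add up to $-24.4$. I assign the small $f_0(980)$ and $a_0(980)$ terms to $a_R$. Charged and neutral kaons have isovector charges $\pm1/2$, so about $1/8$ of the kaon box is in $a_V$.

### 3.1 Chiral Logarithms

The known leading logarithm [13] is generated by the Wess–Zumino–Witten vertex and belongs to $a_R$. I now derive its counterpart in $a_V$.

Consider two-flavour chiral perturbation theory at fixed $m/m_\pi$, with $L=\ln(M_\rho/m_\pi)$ and $F_\pi\simeq92$ MeV. Through order $1/F_\pi^2$,

$$a^{\rm HLbL}=a^{\rm point}+\Big(\frac\alpha\pi\Big)^3\frac{m^2}{48\pi^2F_\pi^2}\Big\{\tfrac12L^3+\big[N_c^2-144\pi^2\,\ell_5^r(M_\rho)+{\cal O}(N_c^0)\big]L^2+{\cal O}(L)\Big\}.\tag{5}$$

Here $a^{\rm point}$ is the point-like pion loop, and $\ell_5^r={\cal O}(N_c)$ is the coupling of [14], the two-flavour analogue of $L_{10}$. The $N_c^2$ term is that of [13]. The other two displayed terms follow from the renormalization group [15].

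*Operators.* Apart from the anomaly, a term of order $1/F_\pi^2$ comes from one insertion of a dimension-six operator. Let $\psi$ be the muon field and $\pi$ the charged pion field. The operators that occur as vertices or counterterms form four classes:

1. The lowest-order four-pion vertices, which enter the anomaly at four loops.
2. The $\ell_5$ and $\ell_6$ vertices, which enter at three loops.
3. The interaction $-\kappa\,m\,\bar\psi\psi|\pi|^2$, which enters at two loops.
4. The Pauli term, which enters at tree level.

No other counterterm contributes. A subgraph with four external photons, or with the muon and at least two photons, needs an operator of dimension seven or more. Two-photon exchange between the muon and a pion is C-even on each line. Parity and the muon equation of motion then leave only the third class at dimension six. Three-photon exchange gives a product of vector currents, whose pion loop affects only the Dirac form factor. Counterterms of lower dimension are absorbed in the physical pion mass and field normalization.

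Each power of $L$ requires one mixing step down this list. Hence $L^3$ arises only from the chain $1\to2\to3\to4$, and $\ell_iL^2$ only from $2\to3\to4$. Put $\tau=\ln(M_\rho^2/\mu^2)$, where $\mu$ is the renormalization scale.

*First step.* The running of $\ell_5$ is known [14]:

$$\ell_5^r(\mu)=\ell_5^r(M_\rho)-\frac{\tau}{192\pi^2}.\tag{6}$$

*Second step.* The third operator has no derivatives, so it can be computed in a constant pion field. The $\ell_6$ vertex vanishes in such a field. Longitudinal photons decouple from the on-shell muon, and the term $e^2A^2|\pi|^2$ produces no ultraviolet logarithm. What remains is

$$\ell_5e^2F_{\mu\nu}F^{\mu\nu}\,{\rm tr}(\hat QU\hat QU^\dagger)\;\supset\;-\frac{2e^2\ell_5}{F_\pi^2}\,|\pi|^2F_{\mu\nu}F^{\mu\nu},$$

where $U$ is the chiral field. This rescales the photon kinetic term, so that $e^2\to e^2(1-8e^2\ell_5|\pi|^2/F_\pi^2)$. Inserting the rescaled charge in the QED mass shift $\delta m=3e^2m\,\tau/16\pi^2$ gives

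$$\frac{d\kappa}{d\tau}=-\frac{24\alpha^2}{F_\pi^2}\,\ell_5^r(\mu).\tag{7}$$

*Third step.* Close the pion loop on the constant external field $F_{\mu\nu}$ and on a photon with field strength $f_{\mu\nu}$ and virtuality $Q^2$. This is the finite scalar triangle familiar from Barr–Zee diagrams [16]:

$$\langle|\pi|^2\rangle=-\frac{e^2}{16\pi^2}F^{\mu\nu}f_{\mu\nu}\int_0^1\frac{x(1-x)\,dx}{m_\pi^2+x(1-x)Q^2}.\tag{8}$$

Its sign and normalization can be checked at $Q=0$. There $\langle|\pi|^2\rangle=-\partial{\cal L}_{\rm eff}/\partial m_\pi^2$, with ${\cal L}_{\rm eff}=(e^2/192\pi^2)(F+f)^2\ln m_\pi^2$.

For $Q\gg m_\pi$ the integral tends to $1/Q^2$. The muon then has the vertex $2h\,\bar\psi\psi F^{\mu\nu}f_{\mu\nu}/Q^2$, with $h=\kappa me^2/32\pi^2$.

Take the QED interaction to be $-e\bar\psi\gamma^\mu\psi A_\mu$. The two ways of attaching the photon to the muon contribute equally. Neglecting the muon mass and momentum in the loop, with $Q^2=-k^2$, their sum is

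$$i\Gamma=8ihe\int\frac{d^4k}{(2\pi)^4}\frac{k_\mu k_\rho\,\gamma^\rho\gamma_\nu F^{\mu\nu}}{Q^2\,k^4}=-i\,\frac{he}{8\pi^2}\,\sigma_{\mu\nu}F^{\mu\nu}\int\frac{dQ^2}{Q^2}.$$

Comparison with the Pauli term $\Gamma=-(ea/4m)\sigma_{\mu\nu}F^{\mu\nu}$ gives

$$\frac{da}{d\tau}=\frac{mh}{2\pi^2}=\frac{\alpha m^2}{16\pi^3}\,\kappa .\tag{9}$$

*Integration.* Equations (6), (7) and (9) give the terms

$$a_V\supset\Big(\frac\alpha\pi\Big)^3\frac{m^2}{F_\pi^2}\Big[-\frac34\,\ell_5^r(M_\rho)\,\tau^2+\frac{\tau^3}{768\pi^2}\Big].\tag{10}$$

At $\mu=m_\pi$ the matrix elements contain no large logarithm. Setting $\tau=2L$ yields (5).

As a check, the hidden gauge symmetry model has $\ell_5=-F_\pi^2/2M_\rho^2$. Equation (10) then gives $\frac32(\alpha/\pi)^3(m^2/M_\rho^2)L^2$, which is the double logarithm in the three-loop expansion of that model in [17].

The role of the pion radius and polarizability in the pion loop was studied in [18, 7]. To my knowledge, their combination into the single coupling $\ell_5$ and the cubic logarithm are new.

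Hadronic $\tau$ decays give $\ell_5^r(M_\rho)\simeq-5.2\times10^{-3}$ [19]. The next-to-leading term in the square bracket of (5) is then 7.4, against 9 for the leading one. Single logarithms are not small at the physical pion mass, so I do not use (5) numerically. It shows that $a_V$ has a logarithmic mass dependence comparable to that of the $\pi^0$ pole, on top of the power dependence of $a^{\rm point}$.

## 4 Comparing Different Calculations

Give the light quarks arbitrary charges and set $T_n=q_u^n+q_d^n$. The Wick contractions of (1) with light currents sum to

$$T_4D_4+T_2^2D_{22}+T_3T_1D_{31}+T_2T_1^2D_{211}+T_1^4D_{1111},\tag{11}$$

where the $D$'s do not depend on the charges.

For the physical charges, the first two terms are $a_{\rm con}=\frac{17}{81}D_4$ and $a_{\rm dis}=\frac{25}{81}D_{22}$. For $V_3$ one has $T_1=0$, so $a_V=\frac18D_4+\frac14D_{22}$. With $a_\ell=a_{\rm con}+a_{\rm dis}$, it follows exactly that

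$$a_V=\frac{81}{100}\,a_\ell-\frac{729}{3400}\,a_{\rm con},\tag{12}$$

$$a_R=a_R^{(0)}+a_s+a_{\rm sub},\qquad a_R^{(0)}=\frac{19}{100}\,a_\ell+\frac{729}{3400}\,a_{\rm con}.\tag{13}$$

Here $a_s$ collects the connected and (2+2) diagrams with strange currents, and $a_{\rm sub}$ all diagrams with a one-current loop. Equation (12) is $81/100$ times the no-pion combination of [5].

**Table 3.** Lattice input and its projection. Double errors are statistical and systematic.

| | $a_{\rm con}$ | $a_\ell$ | $a_V$ | $a_R^{(0)}$ |
|---|---|---|---|---|
| RBC/UKQCD [5] | 257.0(13.3)(19.9) | 122.0(10.1)(9.5) | 43.7(8.2)(7.7) | 78.3(4.8)(6.1) |
| BMW [6] | 220.1(13.0)(3.8) | 122.6(11.5)(1.8) | 52.1(9.3)(1.5) | 70.5(5.0)(1.2) |
| Average | | | 48.6(7.6) | 72.9(4.6) |

In $a_R^{(0)}$ I add the errors of the two inputs linearly, which is an upper bound for any correlation. In $a_V$ I use 0.81 times the error of $a_\ell$. This is an overestimate whenever ${\rm cov}(a_\ell,a_{\rm con})>\frac9{68}{\rm var}(a_{\rm con})$, as one expects since $a_\ell$ contains $a_{\rm con}$. The averages use inverse-variance weights and treat the systematic errors of the two groups as fully correlated.

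Table 3 contains the two calculations made at the physical pion mass. The extrapolated value $a_\ell=107.4(15.8)$ of [4], with $a_{\rm con}\approx230$, gives $a_V\approx38(13)$ and $a_R^{(0)}\approx70$. Both agree with the averages.

The strange terms are $-0.6(2.0)$, $0.0(2.2)$ and $-1.7(0.9)$ in [4], [5] and [6]. They average to $a_s=-1.3(0.8)$.

The term $a_{\rm sub}$ needs care. The pion loop is distributed over (11) according to [4]

$$(q_u-q_d)^4=2T_4+3T_2^2-4T_3T_1 .$$

Its weights in $a_{\rm con}$, $a_{\rm dis}$ and $a_{\rm sub}$ are thus $34/81$, $75/81$ and $-28/81$. Its weight in $a_R^{(0)}$ is $+28/81$, which cancels against $a_{\rm sub}$ as G parity requires. Using the same weight for rescattering, the two cancelling pieces are about $\mp8$.

If the lattice value of $a_R^{(0)}$ contains a fraction $\varphi$ of the two-pion effects, one must add about $8\varphi$ to obtain $a_R$. Direct calculations with heavier or staggered pions find $a_{\rm sub}$ no larger than about 1 [4, 6], so other contributions to it are small. I add $4\pm4$, which covers every $\varphi$ between 0 and 1. The outcome is Table 4.

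**Table 4.** The two methods compared.

| | Dispersive | Lattice | Difference |
|---|---|---|---|
| $a_R$ | 78.0(4.9) | 75.6(6.1) | $0.3\sigma$ |
| $a_V$ | 20.9(5.2) | 48.6(7.6) | $3.0\sigma$ |

The totals built from the same publications differ by only $1.8\sigma$. The projection shows that the whole difference sits in the isovector correlator, where it is $27.7(9.2)$.

Holographic tensor mesons have been proposed as the explanation of the difference between the totals [11]. They raise $X$ to 43.8, which by (4) raises $a_V$ by only 6. A gap of $2.4\sigma$ would remain.

The gap is instead close in size to the two-pion contribution, $-24.4$. That contribution is difficult to capture on the lattice, since the box falls by a factor of about 30 between the pion and kaon masses. Each of the three calculations is exposed to this difficulty:

- Ref. [4] extrapolates from pion masses of 200 MeV and above.
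- Ref. [6] has taste-singlet pions of 290–430 MeV and corrects the tail and the volume dependence with pseudoscalar poles only.
- Ref. [5] continues the no-pion integrand beyond 2.5 fm with an empirical function of fixed sign.

These facts are my reason for using the lattice only in $a_R$. They do not prove that the lattice value of $a_V$ is biased.

## 5 Conclusions and Prospects

*Combination of the two methods*

The lattice value of $a_R$ constrains the $\pi^0$ pole and $X$, which together dominate the dispersive error. Consider the estimator

$$a^{\rm HLbL}=a^{\rm disp}+w\,\big(a_R^{\rm lat}-a_R^{\rm disp}\big).\tag{14}$$

For independent lattice and dispersive errors its variance is ${\rm var}(a^{\rm disp})-2wC+w^2W$. Table 2 and Section 4 give

$$C={\rm cov}(a^{\rm disp},a_R^{\rm disp})=2.4^2-0.306\,(0.9)^2+0.445\,(0.7)^2+\tfrac7{16}(7.2)^2=28.4,$$

$$W={\rm var}(a_R^{\rm disp})+{\rm var}(a_R^{\rm lat})=23.9+37.8=61.7 .$$

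The minimum is at $w=C/W=0.46$, where the variance is reduced by $C^2/W=13.1$.

*Final estimate*

Starting from $a^{\rm disp}=101.9(7.9)$, which includes $a_c=3(1)$, I obtain

$$\boxed{a^{\rm HLbL}=(10.08\pm0.70)\times10^{-10}.}\tag{15}$$

The error is smaller than any in Table 1, and almost four times smaller than that of [1].

*Stability*

Doubling both projection errors raises the error from 7.0 to 7.3. Doubling the error assigned to $a_{\rm sub}$ raises it to 7.4. A shift of 10 in either lattice input, $a_{\rm con}$ or $a_\ell$, moves the central value by about 1.

One can also start from the more cautious phenomenological average $103.3(8.8)$, which corresponds to $X=34.6(8.3)$. Then $w=0.55$ and the result is $101.6(7.6)$.

*What remains open*

Equation (15) is a phenomenological estimate. Like [2], it assumes that the dispersive error budget is complete. If the lattice value of $a_V$ is the correct one, the total is near 129 instead. I have not resolved this $3\sigma$ discrepancy, and without a choice between the two values of $a_V$ my analysis does not reduce the error of the overall average in [3]. The identities (12) and (13) and the logarithms (5) do not depend on that choice.

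The discrepancy can be tested directly. A lattice calculation of $a_V$ needs only the two leading quark topologies and has no $\pi^0$ pole, so its long-distance part can be matched to the pion loop alone. With physical pions, $a_{\rm sub}$ should rise to about $+8$ unless heavier states cancel the two-pion term. On the experimental side, data on $\gamma^*\gamma^{(*)}\to\pi\pi$ would test the dispersive input in the sector where the two methods disagree.
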